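\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\rnabla}{\mathring{\nabla}}
\DeclareMathOperator{\pr}{pr}

\title[Commuting geodesic flows]{Commuting geodesic flows and vector fields of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godoy Molina and Grong proved that a sub-Riemannian geodesic flow commutes with the geodesic flow of a Riemannian extension exactly when the extension is parallel for an adapted connection. We give a short proof. By completing a square, we show that the Poisson bracket of the two Hamiltonians at a covector is the value of that covector on a single Lie bracket. We also derive the applications of the theorem to foliations and submersions.
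\end{abstract}

\maketitle

\section{Introduction}
A sub-Riemannian metric $\bh$ measures only the vectors in a subbundle $\calH$ of the tangent bundle. It nevertheless has a geodesic flow on the cotangent bundle, see \cite{Str86,Mon02}. One way to study this flow is to extend $\bh$ to a Riemannian metric $\bg$ and compare the two flows. For principal bundles, this leads to Montgomery's formula for sub-Riemannian geodesics \cite[Theorem~11.8]{Mon02}. In general, Godoy Molina and Grong \cite{GG17} showed that the flows commute if and only if $\rnabla\bg=0$, where $\rnabla$ is a connection adapted to the splitting $\calH\oplus\calH^\perp$.

We know of two earlier routes to this theorem. The proof in \cite{GG17} splits $T(T^*M)$ by means of a connection, expresses the symplectic form through the torsion, and computes the Hamiltonian vector fields in terms of the curvature and cocurvature of $\calH$. The second route is shorter and goes through Killing tensors. One identifies the Riemannian Hamiltonian flow with the flow of Levi-Civita geodesics, so that commutation becomes the Killing equation for the orthogonal projection to $\calH$. Expanding this equation shows that it holds precisely when $\calH$ and $\calH^\perp$ are totally geodesic distributions; see Coll, Ferrando and S\'aez \cite[Corollary~1]{CFS06} and Heil, Moroianu and Semmelmann \cite[Proposition~7.2]{HMS16}. It then remains to express $\rnabla\bg$ by the two second fundamental forms.

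The proof given here needs no formula for a geodesic flow, and it differentiates neither a cometric nor a projection. We write the vector dual to a covector $p$ as $X+Z$, where $X$ and $Z$ are sections of $\calH$ and $\calH^\perp$ \emph{of constant length}. Completing a square shows that the Poisson bracket of the two Hamiltonians at $p$ is
$$p([X,Z]).$$
The same Lie bracket appears in the definition of $\rnabla$, and the theorem follows.

The device of replacing a Hamiltonian by a function that touches it from below is familiar from the Pontryagin maximum principle, see \cite[Chapter~12]{AS04}. Our contribution is its use, with fields of constant length, in the present problem. The theorems themselves are those of \cite{GG17}. From that paper we also take the separation of the Poisson bracket into two terms of different homogeneity, and the outline of the two applications.

Section~\ref{sec:results} contains the definitions, the statements and two examples. All proofs are in Section~\ref{sec:proofs}, where Sections~\ref{sec:prooflemma} and~\ref{sec:proofmain} make up the entire proof of the main theorem.

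\subsection{Notation and conventions}
Manifolds are smooth and connected, and vector fields may be only locally defined. We denote the local flow of a vector field $Y$ by $e^{tY}$ and the Lie derivative by $\calL_Y$. The projection $T^*M\to M$ is denoted by $\Pi$. For functions $F,G$ on $T^*M$, we put, in canonical coordinates,
$$\{F,G\}=\vec F\,G=\sum_i\left(\frac{\partial F}{\partial p_i}\frac{\partial G}{\partial x^i}-\frac{\partial F}{\partial x^i}\frac{\partial G}{\partial p_i}\right).$$
The value of $\{F,G\}$ at a point depends only on $dF$ and $dG$ at that point. A vector field $Y$ on $M$ defines the function $\mu_Y(p)=p(Y)=\sum_j p_jY^j$, and
\begin{equation}\label{eq:linear}
\{\mu_X,\mu_Z\}(p)=\sum_{i,j}p_j\left(X^i\partial_iZ^j-Z^i\partial_iX^j\right)=p([X,Z]).
\end{equation}

\section{Commuting flows: Statement of the results}\label{sec:results}

\subsection{Sub-Riemannian manifolds and taming metrics}
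Let $\calH$ be a subbundle of $TM$ with a metric $\bh$. Let $\bg$ be a Riemannian metric that \emph{tames} $\bh$, meaning that $\bg|_{\calH}=\bh$. We write $|\cdot|$ for its norm, $\nabla^{\bg}$ for its Levi-Civita connection and $\sharp:T^*M\to TM$ for the isomorphism it induces. Put $\calV=\calH^\perp$, and let $\pr_{\calH}$ and $\pr_{\calV}$ be the orthogonal projections. Neither subbundle is assumed to be integrable or bracket-generating.

The sub-Riemannian, vertical and Riemannian Hamiltonians are
$$H^{\bh}(p)=\tfrac12|\pr_{\calH}\sharp p|^2,\qquad H^{\bv}(p)=\tfrac12|\pr_{\calV}\sharp p|^2,\qquad H^{\bg}=H^{\bh}+H^{\bv}.$$
The first is half the squared norm of the restriction $p|_{\calH}$, so it depends only on $\bh$. The \emph{geodesic flows} of $\bh$ and $\bg$ are the local flows of $\vec H^{\bh}$ and $\vec H^{\bg}$. For $p\in T_x^*M$, the corresponding exponential maps are given by
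$$\exp^{sr}(x,tp)=\Pi\big(e^{t\vec H^{\bh}}(p)\big),\qquad \exp^{r}(x,t\sharp p)=\Pi\big(e^{t\vec H^{\bg}}(p)\big).$$

Two Hamiltonian flows commute locally if and only if the Poisson bracket of their Hamiltonians is constant. In our case the bracket $\{H^{\bh},H^{\bg}\}=\{H^{\bh},H^{\bv}\}$ vanishes on the zero section. Hence the geodesic flows commute if and only if it vanishes identically.

\subsection{The commutation theorem}
Call $(X,Z)$ an \emph{adapted pair} if $X$ and $Z$ are sections of $\calH$ and $\calV$ respectively, defined on a common open set, with $|X|$ and $|Z|$ constant. Any two vectors in $\calH_x$ and $\calV_x$ extend to an adapted pair: take constant coefficients in local orthonormal frames of $\calH$ and $\calV$.

\begin{lemma}\label{lem:bracket}
If $(X,Z)$ is an adapted pair and $\sharp p=(X+Z)|_x$, then
\begin{equation}\label{eq:bracket}
\{H^{\bh},H^{\bv}\}(p)=p([X,Z])=\bg([X,Z],X)|_x+\bg([X,Z],Z)|_x.
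\end{equation}
\end{lemma}

The connection considered in \cite{GG17} is
\begin{align}\label{eq:connection}
\rnabla_YW={}&\pr_{\calH}\nabla^{\bg}_{\pr_{\calH}Y}\pr_{\calH}W+\pr_{\calV}\nabla^{\bg}_{\pr_{\calV}Y}\pr_{\calV}W\\ \nonumber
&+\pr_{\calH}[\pr_{\calV}Y,\pr_{\calH}W]+\pr_{\calV}[\pr_{\calH}Y,\pr_{\calV}W].
\end{align}
The main result of that paper, \cite[Lemma~2.2]{GG17}, is the equivalence of (i) and (iii) below.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item The geodesic flows commute, that is, $\{H^{\bh},H^{\bv}\}=\{H^{\bh},H^{\bg}\}=0$.
\item For every adapted pair, $[X,Z]$ is orthogonal to both $X$ and $Z$.
\item $\rnabla\bg=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{GG17}, it is enough that $\bg$ is nondegenerate on $\calH$ and on $\calV$. In the proofs, one then reads $|Y|^2$ as $\bg(Y,Y)$ and ``minimum'' as ``critical point''. This is legitimate because a quadratic form evaluated on a smooth section vanishes to second order wherever the section vanishes.
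\end{remark}

\subsection{Totally geodesic Riemannian foliations}
Suppose that $\calV$ is the tangent bundle of a foliation $\calF$. The foliation is \emph{Riemannian} if $(\calL_Z\bg)(X,X)=0$, and \emph{totally geodesic} if $\bg(\nabla^{\bg}_ZZ,X)=0$, for all sections $X$ of $\calH$ and $Z$ of $\calV$. The second condition says that geodesics of the leaves are geodesics of $M$. The next result is \cite[Theorem~2.5]{GG17}.

\begin{theorem}\label{th:foliation}
Let $\calF$ be Riemannian and totally geodesic. Let $p\in T_x^*M$, and let $P_t$ be the Levi-Civita parallel transport along $\exp^r(x,t\sharp p)$. Then
\begin{equation}\label{eq:exp}
\exp^{sr}(x,tp)=\exp^r\big(\exp^r(x,t\sharp p),-t\pr_{\calV}P_t\sharp p\big).
\end{equation}
More precisely, if the right side is defined for all $t$ in an interval $I$ containing $0$, then so is the left side, and they agree on $I$. If $\bg$ is complete, one can take $I=\mathbb R$.
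\end{theorem}

In \cite{GG17} the formula is stated for those $t$ at which both sides are defined. This has to be understood as referring to an interval containing $0$, as Example~\ref{ex:incomplete} shows.

\subsection{Submersions}
Let $\pi:M\to B$ be a submersion to a Riemannian manifold $(B,\check\bg)$, and let $\calH$ be a complement to $\ker\pi_*$. Put $\bh=(\pi^*\check\bg)|_{\calH}$, and let $\bg$ be any metric taming $\bh$. We continue to write $\calV=\calH^\perp$. The last result is \cite[Theorem~2.7]{GG17}.

\begin{theorem}\label{th:submersion}
The following are equivalent.
\begin{enumerate}[\rm (A)]
\item Each $T_x^*M$ contains a neighborhood $U_x$ of $0$ such that
$$\pi(\exp^{sr}(x,tp))=\pi(\exp^r(x,t\sharp p)),\qquad p\in U_x,\quad 0\le t\le1.$$
\item $\ker\pi_*=\calV$, and the fibers of $\pi$ are totally geodesic.
\end{enumerate}
If these conditions hold and $\bg$ is complete, one can take $U_x=T_x^*M$.
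\end{theorem}

Since the curves $\exp^{sr}(x,tp)$ are tangent to $\calH$, condition (A) describes them as the horizontal lifts of projected Riemannian geodesics.

\subsection{Examples}
\begin{example}[Principal bundles]
Let $\pi:M\to B$ be a principal bundle with connection form $\omega$. Put $\calH=\ker\omega$ and $\bg=\pi^*\check\bg+\langle\omega,\omega\rangle$, using an inner product on the Lie algebra. Let $X$ be the horizontal lift of a local field of constant length on $B$, and let $Z$ be a fundamental vector field of the action. Then $(X,Z)$ is an adapted pair, and $[X,Z]=0$ because $X$ is invariant. Every tangent vector is a value of such a sum $X+Z$, so the flows commute by Lemma~\ref{lem:bracket}. This is the commutation behind \cite[Theorem~11.8]{Mon02}; see also \cite[Theorem~21]{Ale20}.
\end{example}

\begin{example}[An incomplete metric]\label{ex:incomplete}
Let $M$ be the universal cover of the Euclidean plane minus the origin, foliated by the lifts of vertical lines. Take $x$ above $(-2,-1)$ and $\sharp p=(3,3)$. At $t=1$, the left side of \eqref{eq:exp} is obtained by lifting the segment from $(-2,-1)$ to $(1,-1)$. The right side is obtained by lifting the broken line with the same endpoints and a corner at $(1,2)$. These paths bound a triangle with the origin in its interior, so both sides are defined but they are different points of $M$. The right side is undefined at $t=2/3$.
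\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:bracket}}\label{sec:prooflemma}
Let $U$ be the domain of the pair. For every $q\in T^*U$ we have $\mu_X(q)=\bg(\pr_{\calH}\sharp q,X)$, and therefore
$$H^{\bh}(q)-\mu_X(q)=\tfrac12|\pr_{\calH}\sharp q-X|^2-\tfrac12|X|^2.$$
Since $|X|$ is constant, this function attains its minimum over all of $T^*U$ at $q=p$. Hence $dH^{\bh}=d\mu_X$ at $p$. In the same way, $dH^{\bv}=d\mu_Z$ at $p$. By \eqref{eq:linear},
$$\{H^{\bh},H^{\bv}\}(p)=\{\mu_X,\mu_Z\}(p)=p([X,Z]).$$
The second equality in \eqref{eq:bracket} holds because $\sharp p=(X+Z)|_x$. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}
Lemma~\ref{lem:bracket} applies to every covector, so (ii) implies (i). Conversely, if (i) holds, the two terms on the right of \eqref{eq:bracket} have sum zero. Applying this to the pair $(-X,Z)$ shows that their difference is zero as well, which gives (ii).

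To compare (ii) and (iii), we evaluate the tensor $\rnabla\bg$ on an adapted pair. As $\rnabla$ preserves $\calH$ and $\calV$, we have $(\rnabla_Y\bg)(X,Z)=0$ for every $Y$. Since $|X|$ is constant, \eqref{eq:connection} gives
\begin{align*}
(\rnabla_Y\bg)(X,X)&=-2\bg(\nabla^{\bg}_YX,X)=-Y|X|^2=0\qquad\text{for $Y$ in $\calH$},\\
(\rnabla_Z\bg)(X,X)&=-2\bg([Z,X],X).
\end{align*}
The same formulas hold with $(\calH,X)$ and $(\calV,Z)$ interchanged. By polarization, these values determine $\rnabla\bg$. Thus $\rnabla\bg=0$ if and only if (ii) holds. \qed

\subsection{Proof of Theorem~\ref{th:foliation}}
For an adapted pair, the hypotheses on $\calF$ give
\begin{align*}
\bg([X,Z],X)&=\tfrac12(\calL_Z\bg)(X,X)=0,\\
\bg([X,Z],Z)&=-\bg(\nabla^{\bg}_ZX,Z)=\bg(X,\nabla^{\bg}_ZZ)=0.
\end{align*}
By Theorem~\ref{th:main}, $\{H^{\bv},H^{\bg}\}=\{H^{\bv},H^{\bh}\}=0$. The flow of $\vec H^{\bv}$ therefore preserves $H^{\bg}$. Being symplectic, it also preserves $\vec H^{\bg}$.

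Next we identify this flow. Choose coordinates $(y,z)$ in which the leaves are locally given by $y=\mathrm{const}$, and let $(\eta,\zeta)$ be the conjugate momenta. Then $H^{\bv}=\frac12\sum v^{ab}(y,z)\zeta_a\zeta_b$, where $(v^{ab})$ is the inverse of the matrix $(\bg(\partial_{z^a},\partial_{z^b}))$. Hamilton's equations say that $y$ is constant, that $(z,\zeta)$ follows the geodesic flow of the leaf, and that $\eta$ is a primitive of $-\partial_yH^{\bv}(y,z,\zeta)$. So the integral curve through a covector $q$ projects to the geodesic of the leaf with initial velocity $\pr_{\calV}\sharp q$, and exists as long as that geodesic does.

Since the leaves are totally geodesic, the set of times at which a geodesic of $M$ is tangent to $\calV$ is open as well as closed. Maximal geodesics of the leaves are thus maximal geodesics of $M$. We obtain
\begin{equation}\label{eq:vertical}
\Pi\big(e^{s\vec H^{\bv}}(q)\big)=\exp^r\big(\Pi(q),s\pr_{\calV}\sharp q\big),
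\end{equation}
where each side is defined whenever the other is.

Now put $\lambda(t)=e^{-t\vec H^{\bv}}\big(e^{t\vec H^{\bg}}(p)\big)$. The vector $\sharp e^{t\vec H^{\bg}}(p)$ is the velocity of the geodesic $\exp^r(x,t\sharp p)$, so it equals $P_t\sharp p$. By \eqref{eq:vertical}, $\lambda$ is defined on $I$ and projects to the right side of \eqref{eq:exp}. Since $e^{-t\vec H^{\bv}}$ preserves $\vec H^{\bg}$, the chain rule gives
$$\dot\lambda(t)=\big(-\vec H^{\bv}+\vec H^{\bg}\big)\big|_{\lambda(t)}=\vec H^{\bh}\big|_{\lambda(t)},\qquad\lambda(0)=p.$$
Hence $\lambda$ also projects to the left side of \eqref{eq:exp}. \qed

\subsection{Proof of Theorem~\ref{th:submersion}}
We argue as in \cite{GG17}. Assume (A), and let $p\in U_x$ satisfy $\sharp p\in\calV_x$. Then $H^{\bh}$ has a minimum at $p$, so $\exp^{sr}(x,tp)=x$ for all $t$. By (A), the geodesic $\exp^r(x,t\sharp p)$, $0\le t\le1$, lies in the fiber through $x$. It follows that $\calV\subseteq\ker\pi_*$, and equality holds because the ranks agree. Every sufficiently short vector tangent to a fiber is thus the initial velocity of a geodesic of $M$ contained in that fiber. Hence the fibers are totally geodesic.

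Conversely, assume (B). Let $X$ be the horizontal lift of a vector field on $B$ and let $Z$ be a section of $\calV$. Then $Z|X|^2=0$ and $\pi_*[Z,X]=0$, so $(\calL_Z\bg)(X,X)=0$. Every vector in $\calH$ is a value of such a lift, so the foliation tangent to $\calV$ is Riemannian, and Theorem~\ref{th:foliation} applies. The right side of \eqref{eq:exp} depends only on $tp$. It is defined for $tp$ in a ball $U_x$ around $0$, and on all of $T_x^*M$ if $\bg$ is complete. Its outer exponential moves within a fiber, so applying $\pi$ to \eqref{eq:exp} gives (A). \qed

\begin{thebibliography}{HMS16}

\bibitem[AS04]{AS04}
A.~A. Agrachev and Yu.~L. Sachkov, \emph{Control theory from the geometric viewpoint}, Encyclopaedia of Mathematical Sciences, vol.~87, Springer, 2004.

\bibitem[Ale20]{Ale20}
D.~V. Alekseevsky, \emph{Shortest and straightest geodesics in sub-Riemannian geometry}, J. Geom. Phys. \textbf{155} (2020). Numbering as in arXiv:1909.08275.

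\bibitem[CFS06]{CFS06}
B.~Coll, J.~J. Ferrando and J.~A. S\'aez, \emph{On the geometry of Killing and conformal tensors}, J. Math. Phys. \textbf{47} (2006). Numbering as in arXiv:gr-qc/0601109.

\bibitem[GG17]{GG17}
M.~Godoy Molina and E.~Grong, \emph{Riemannian and sub-Riemannian geodesic flows}, J. Geom. Anal. \textbf{27} (2017). Numbering as in arXiv:1502.06018.

\bibitem[HMS16]{HMS16}
K.~Heil, A.~Moroianu and U.~Semmelmann, \emph{Killing and conformal Killing tensors}, J. Geom. Phys. \textbf{106} (2016). Numbering as in arXiv:1512.03734.

\bibitem[Mon02]{Mon02}
R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Mathematical Surveys and Monographs, vol.~91, American Mathematical Society, 2002.

\bibitem[Str86]{Str86}
R.~S. Strichartz, \emph{Sub-Riemannian geometry}, J. Differential Geom. \textbf{24} (1986), 221--263.

\end{thebibliography}

\end{document}
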